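\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\six}{\mathrm{OG6}}
\newcommand{\ten}{\mathrm{OG10}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}

\title[Fixed loci on O'Grady's manifolds]{Fixed loci of antisymplectic involutions\\ on O'Grady's sixfolds and tenfolds}
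\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider all locally complete families of polarized manifolds of $\six$ and $\ten$ type that carry an antisymplectic involution. We prove that the fixed locus is connected or empty, decide when it is empty, and compute its degree and Euler characteristic. The main tool is a B\'ezout theorem for Lagrangian subvarieties. We also determine the fixed loci of the $255$ involutions of a manifold of $\six$ type that act trivially on the second cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A compact K\"ahler manifold $X$ is irreducible holomorphic symplectic if it is simply connected and its holomorphic $2$-forms are the multiples of a symplectic form $\sigma_X$. Besides the two infinite series of K3$^{[n]}$ type and of generalized Kummer type, only two deformation types are known. They have dimension six \cite{OG03} and ten \cite{OG99}, and are called $\six$ type and $\ten$ type.

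The nonsymplectic automorphisms of prime order of these two types have been classified according to their action on $H^2(X,\Z)$. This was done by Grossi \cite{Gro} and Grossi--Muller \cite{GM} in dimension six, and by Billi--Grossi \cite{BG} in dimension ten. The automorphisms are produced by the Torelli theorem, which does not describe what they fix.

\subsection{Fixed loci of antisymplectic involutions}
An involution $\iota$ is antisymplectic if $\iota^*\sigma_X=-\sigma_X$. Its fixed locus $X^\iota$ is a Lagrangian submanifold, possibly empty or disconnected. The involutions with the most moduli are those whose invariant lattice is spanned by a single ample class $h$. They extend to every small deformation of $(X,h)$, and they are the subject of this paper.

In dimension two the fixed locus of such an involution is a plane sextic. Beauville \cite{Bea} studied fixed loci on manifolds of K3$^{[2]}$ type. For manifolds of K3$^{[n]}$ type and $h$ of square $2$, Flapan--Macr\`i--O'Grady--Sacc\`a \cite{FMOS1} proved that the number of components equals the divisibility of $h$. They continued the study of the components in \cite{FMOS2}, and Rizzo \cite{Riz} treated EPW cubes. For $\ten$ type, Billi--Giovenzana--Giovenzana--Grossi \cite{BGGG} used the Looijenga--Lunts--Verbitsky (LLV) algebra to show that fixed points always exist.

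We prove the counterpart of the theorem of \cite{FMOS1} for both of O'Grady's types. The proof in \cite{FMOS1} degenerates the involution to a moduli space of sheaves. Ours uses no model of the involution: we show that the cohomology of $X$ leaves no room for a second component.

\subsection{Contents of the paper}
Section~\ref{sec:prel} collects the known results that we use. We write $q$ for the Beauville--Bogomolov--Fujiki form, $e$ for the topological Euler characteristic, and $\Aut_0(X)$ for the group of automorphisms acting trivially on $H^2(X,\Z)$. By Mongardi--Wandel \cite{MW} this group is trivial for $\ten$ type and is $(\Z/2\Z)^8$ for $\six$ type. In Section~\ref{sec:A} we determine how the latter group acts on the cohomology, and we prove the following.

\begin{theorem}\label{thm:A}
Let $X$ be of $\six$ type. Among the $255$ involutions in $\Aut_0(X)$, there are $135$ whose fixed locus consists of sixteen disjoint K3 surfaces. Each of the other $120$ fixes exactly $256$ points.
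\end{theorem}

For $30$ of these involutions this is \cite[\S5]{MW}. For the other $225$ it corrects the list given there, which has two K3 surfaces or sixteen points. We do not use that list.

Section~\ref{sec:lag} is about Lagrangian subvarieties $Z$ of a polarized manifold $(X,h)$ of dimension $2n$. Put $\deg Z=\int_Zh^n$.

\begin{theorem}\label{thm:bezout}
Let $X$ be projective of Picard number one with ample class $h$, and let $Z,Z'\subset X$ be Lagrangian subvarieties.
\begin{enumerate}
\item If $X$ is of $\ten$ type, then
\[ Z\cdot Z'=\frac{3\,\deg Z\,\deg Z'}{512\,q(h)^5}. \]
In particular any two Lagrangian subvarieties meet.
\item If $X$ is of $\six$ type, then
\[ \sum_{a\in\Aut_0(X)} Z\cdot a(Z')=\frac{8\,\deg Z\,\deg Z'}{q(h)^3}. \]
\end{enumerate}
\end{theorem}

Section~\ref{sec:fix} contains the proof of the main result.

\begin{theorem}\label{thm:main}
Let $X$ be of $\six$ or $\ten$ type and let $h$ be a primitive ample class. There is an involution of $X$ with invariant lattice $\Z h$ if and only if $(X,h)$ appears in Table~\ref{tab}. The fixed locus $F$ of every such involution is connected or empty. The number of these involutions and the invariants of $F$ are given in Table~\ref{tab}.
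\end{theorem}

\begin{table}[ht]
\caption{Involutions with invariant lattice $\Z h$.}\label{tab}
\begin{tabular}{lccclrr}
\toprule
type & $q(h)$ & $\divi(h)$ & involutions & $F$ & $\deg F$ & $e(F)$\\
\midrule
$\ten$ & $2$ & $1$ & $1$ & connected & $17920$ & $-58800$\\
\midrule
$\six$ & $2$ & $1$ & $16$ & connected & $96$ & $-96$\\
\midrule
$\six$ & $4$ & $2$ & $40$ & connected & $512$ & $-128$\\
 & & & $216$ & empty & & \\
\bottomrule
\end{tabular}
\end{table}

By the last two rows, the action on $H^2(X,\Z)$ does not even decide whether there are fixed points. The quotients by the $216$ free involutions are Enriques manifolds of Picard number one. We also find $\chi(\cO_F)=-4$ and $-16$ for the two threefolds, and we compute the action of the involutions on the sections of the polarization.

We do not treat invariant lattices of higher rank or automorphisms of odd order, and we do not determine the canonical class of $F$.

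\section{Preliminaries}\label{sec:prel}

Throughout, $X$ is of $\six$ or $\ten$ type, of dimension $2n$. Cohomology has real coefficients unless stated otherwise, and diffeomorphisms act on it by push-forward. The normal bundle of a Lagrangian submanifold $Y$ is $\Omega_Y$. Since $n$ is odd,
\begin{equation}\label{eq:self}
Y\cdot Y=-e(Y).
\end{equation}

\subsection{Lattices and involutions}\label{sub:lat}
By Rapagnetta \cite{Rap07,Rap08}, the lattice $H^2(X,\Z)$ is
\[ \U^{3}\oplus[-2]^{2}\qquad\text{or}\qquad \U^{3}\oplus \mathbf E_8(-1)^{2}\oplus \mathbf A_2(-1), \]
and $\int_Xx^{2n}=c\,(2n-1)!!\,q(x)^n$ with $c=4$ or $c=1$ respectively. In both cases the monodromy group is the full group $\Gamma=\mathrm O^+(H^2(X,\Z))$ of isometries that preserve the orientation of positive $3$-spaces \cite{MR,Ono}.

Let $q^\vee\in H^4(X)$ be the image of the dual form. By \cite[\S4]{BS},
\begin{equation}\label{eq:c2}
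c_2=2q^\vee\ \ (\six),\qquad c_2=\tfrac32q^\vee,\quad c_4=\tfrac{15}{16}(q^\vee)^2\ \ (\ten).
\end{equation}

We denote by $R_v$ the reflection in a vector $v$, and we put $r_h=-R_h$. Thus $r_h$ fixes $h$ and acts as $-1$ on $h^\perp$.

\begin{lemma}\label{lem:cases}
Let $h$ be primitive and ample. Some automorphism of $X$ acts on $H^2(X)$ as $r_h$ if and only if $(q(h),\divi(h))=(2,1)$, or $X$ is of $\six$ type and $(q(h),\divi(h))=(4,2)$. In each case the primitive vectors with these invariants form one $\Gamma$-orbit.
\end{lemma}

\begin{proof}
The isometry $r_h$ is integral if and only if $q(h)$ divides $2\divi(h)$. Besides the listed cases, this allows $(2,2)$ for $\six$ and $(6,3)$ for $\ten$. Then $h/\divi(h)$ would have square $1/2$ or $2/3$, which is not a value of the respective discriminant form. If $r_h$ is integral, it is a monodromy operator that preserves the Hodge structure and a K\"ahler class. So it comes from an automorphism by the Torelli theorem \cite[Theorem 1.3]{Mar11}. The last claim follows from Eichler's criterion \cite[\S3]{GHS}, since $\Gamma$ acts transitively on the elements of given square in the discriminant group.
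\end{proof}

For $(X,h)$ as in the lemma, let $G$ be the group of automorphisms acting on $H^2(X)$ as $1$ or $r_h$. It contains $\Aut_0(X)$ with index two. It acts trivially on the base of the universal deformation of $(X,h)$, so it acts on all the fibres, and the fixed loci form smooth families. Hence it suffices to prove Theorem~\ref{thm:main} when $X$ has Picard number one. In the same way $\Aut_0(X)$ acts on all deformations of $X$ \cite[Theorem 2.1]{HT}.

\subsection{The LLV decomposition}
The LLV algebra $\fg$ is generated by the operators $L_x$ of multiplication by $x\in H^2(X)$, with $q(x)\ne0$, and by their duals $\Lambda_x$. By \cite{LL,Ver} it is $\so(V)$, where $V=\R\alpha\oplus H^2(X)\oplus\R\beta$ is obtained by adding a hyperbolic plane. Here $L_x\alpha=x$, and $L_x$ and $\Lambda_x$ are nonzero multiples of $x\wedge\beta$ and $x\wedge\alpha$.

Let $V_\mu$ be the irreducible module of highest weight $\mu$. Green--Kim--Laza--Robles \cite{GKLR} proved that
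\begin{equation}\label{eq:llv}
\begin{aligned}
H^*(X)&=V_{(3)}\oplus\textstyle\bigwedge^3V\oplus V^{\oplus135}\oplus\R^{240} &&(\six),\\
H^*(X)&=V_{(5)}\oplus V_{(2,2)} &&(\ten).
\end{aligned}
\end{equation}
The summand $V_{(n)}$ is the subalgebra generated by $H^2(X)$. Distinct isotypic components are orthogonal for the intersection form.

For $\six$ type, let $P\subset H^{2,2}(X)$ be the degree four part of $V^{\oplus135}$, and let $N\subset H^{3,3}(X)$ be the summand $\R^{240}$. Thus $V^{\oplus135}=V\otimes P$. The nonzero Hodge numbers $h^{1,j}$ and $h^{2,j}$ are \cite{MRS}
\[ h^{1,1}=h^{1,5}=6,\quad h^{1,3}=12,\quad h^{2,0}=h^{2,6}=1,\quad h^{2,2}=h^{2,4}=173. \]
The space $\bigoplus_jH^{1,j}(X)$ is the sum of the three subspaces $\bar\sigma_X^iH^{1,1}$ of $V_{(3)}$, for $i=0,1,2$, and of the subspace $\alpha\wedge\bar\sigma_X\wedge H^{1,1}$ of $\bigwedge^3V$.

The next lemma follows the method of \cite{BGGG}.

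\begin{lemma}\label{lem:trace}
Let $f\in G\setminus\Aut_0(X)$. There is a sign $\eta=\pm1$ such that
\begin{align}
e(X^f)&=-45644+13156\,\eta &&(\ten),\label{eq:tr10}\\
e(X^f)&=-28+8\eta-4\tr(f|P)+\tr(f|N) &&(\six).\label{eq:tr6}
\end{align}
For $\six$ type, the holomorphic Lefschetz number of $f$ on $\Omega^1_X$ is $4-4\eta$.
\end{lemma}

\begin{proof}
Extend $r_h$ to $V$ by fixing $\alpha$ and $\beta$. Then $f$ normalizes $\fg$ and acts on it as $r_h$. The modules in \eqref{eq:llv} are absolutely irreducible, and $\mathrm O(V)$ acts on them as on tensors. By Schur's lemma, $f$ acts on each isotypic component as $r_h$ tensored with an operator on the multiplicity space. This operator is $1$ for $V_{(n)}$, because $f$ fixes $H^0(X)$. For $\bigwedge^3V$ or $V_{(2,2)}$ it is a real scalar of finite order, which we call $\eta$.

The traces $t_k$ of $r_h$ on $\Sym^kV$ are given by
\[ \sum t_kz^k=(1-z)^{-3}(1+z)^{1-b_2(X)}. \]
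For $\ten$ type, the trace on $V_{(5)}$ is $t_5-t_3=-45644$. As a virtual module, $V_{(2,2)}$ is the Schur functor $S_{(2,2)}V$ minus $\Sym^2V$. Since $(t_1,t_2,t_3)=(-20,213,-1600)$, the trace on it is $t_2^2-t_1t_3-t_2=13156$. For $\six$ type, the traces on $V_{(3)}$, $\bigwedge^3V$ and $V$ are $-28$, $8$ and $-4$. The topological Lefschetz formula gives \eqref{eq:tr10} and \eqref{eq:tr6}.

Finally, the traces of $f$ on the four subspaces of $\bigoplus_jH^{1,j}$ are $-4,4,-4,4\eta$, and $j$ is odd for each of them.
\end{proof}

\subsection{O'Grady's sixfold}\label{sub:model}
We need a few facts on the original example \cite{OG03,Rap07,MRS}. Let $(J,\theta)$ be the Jacobian of a general curve of genus two. Let $K$ be the Albanese fibre of the moduli space of semistable sheaves on $J$ with Mukai vector $(2,0,-2)$. Its singular locus is $\Sigma=(J\times\hat J)/\pm1$, and the blow-up $X\to K$ of $\Sigma$ is of $\six$ type.

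The exceptional divisor $E$ is a $\mathbb P^1$-bundle over the smooth locus of $\Sigma$, and $q(E)=-8$. There is a natural decomposition
\begin{equation}\label{eq:H2}
H^2(X,\Z)=H^2(J,\Z)\oplus\Z s_1\oplus\Z s_2,\qquad q(s_i)=-2,
\end{equation}
into orthogonal summands. The plane $\Q s_1\oplus\Q s_2$ is spanned by $E$ and by the divisor of sheaves that are not locally free. The group $\Aut_0(X)$ is $J[2]\times\hat J[2]$, acting by translation and tensor product \cite[\S4]{MW}. In particular it acts on $\Sigma$ by translations.

\section{Automorphisms acting trivially on the second cohomology}\label{sec:A}

In this section $X$ is of $\six$ type and $A=\Aut_0(X)$. In \S\ref{sub:fixA} we find the fixed loci of $A$ and its action on $H^*(X)$. In \S\ref{sub:mon} we describe how the monodromy group acts on $A$.

\subsection{Proof of Theorem~\ref{thm:A}}\label{sub:fixA}
We prove the theorem together with the following statement.

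\begin{proposition}\label{prop:A}
The group $A$ acts trivially on $V_{(3)}\oplus\bigwedge^3V$. There is a set $\cQ$ of $135$ nontrivial characters of $A$ such that $P=\bigoplus_{\chi\in\cQ}P_\chi$ with $\dim P_\chi=1$. Each of the other $120$ nontrivial characters occurs twice in $N$. If $a\in A$ fixes sixteen K3 surfaces, then $A$ permutes them transitively.
\end{proposition}

\begin{proof}
All the claims are invariant under deformation, so we take $X$ as in \S\ref{sub:model}. Let $1\ne a\in A$.

\emph{Step 1: the components.} A component $S$ of $X^a$ is a symplectic submanifold, say of dimension $2m$. Its class stays of Hodge type on all deformations of $X$. By Fujiki's relation \cite[\S1]{Huy},
\[ \int_Sx^{2m}=\lambda_S\,q(x)^m\qquad(x\in H^2(X)), \]
and $\lambda_S>0$ as one sees on a K\"ahler class. Taking $x=E$ shows that $S$ meets $E$ if $m>0$.

The fixed points of $a$ on $\Sigma$ are the $128$ points $\pm x$ with $2x=a$. They are smooth points of $\Sigma$, and $A$ permutes them transitively. So $X^a\cap E$ lies in $128$ disjoint smooth rational curves, and therefore $m\le1$. Since $A$ is abelian, either all of these curves are pointwise fixed by $a$, or none is.

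\emph{Step 2: no curve is pointwise fixed.} Then $X^a$ is finite, and $a$ acts as $-1$ on the tangent space at each fixed point. The holomorphic Lefschetz formula for $\cO_X$ gives $4=|X^a|/64$. Hence
\[ e(X^a)=256,\qquad\chi(a,\Omega_X^1)=-24,\qquad\chi(a,\Omega^2_X)=60, \]
where $\chi(a,-)$ is the holomorphic Lefschetz number.

\emph{Step 3: all the curves are pointwise fixed.} Then $X^a$ consists of $k$ surfaces and $l$ points. Each of the $128$ curves lies on a surface, and each surface contains one of them. So the surfaces are K3 surfaces, and $A$ permutes them transitively.

If $C\subset S$ is one of the curves, then $E\cdot C=-2$ by adjunction, and $C^2=-2$ on $S$. Hence $E|_S$ is the reduced sum of the curves on $S$. This gives $-8\sum\lambda_S=-2\cdot128$, that is $\sum\lambda_S=32$. By \eqref{eq:c2} we have $\int_Sc_2(X)=16\lambda_S$. The normal bundles $\cN_S$ have $c_1=0$, so
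\[ \nu:=\sum_S\int_Sc_2(\cN_S)=512-24k. \]

In the holomorphic Lefschetz formula, $S$ contributes the integral of the equivariant Chern character against
\[ \tfrac1{16}\left(1+\tfrac1{12}c_2(S)+\tfrac14c_2(\cN_S)\right). \]
For $\cO_X$, $\Omega_X^1$ and $\Omega_X^2$ the equivariant Chern characters are $1$, $-2-c_2(S)+c_2(\cN_S)$ and $-1+4c_2(S)$. Therefore
\begin{gather*}
4=\frac{2k+\nu/4}{16}+\frac l{64},\\
\chi(a,\Omega^1_X)=\frac{\nu/2-28k}{16}-\frac{6l}{64},\qquad
\chi(a,\Omega^2_X)=\frac{94k-\nu/4}{16}+\frac{15l}{64}.
\end{gather*}
The first equation says that $l=16(k-16)$, so $k\ge16$. The second then becomes $\chi(a,\Omega_X^1)=40-4k$. As $\sum_jh^{1,j}=24$, we get $k\le16$. So $k=16$, $l=0$, $\nu=128$, and
\[ e(X^a)=384,\qquad\chi(a,\Omega_X^1)=-24,\qquad\chi(a,\Omega^2_X)=92. \]

\emph{Step 4: the characters.} The involution $a$ commutes with $\fg$. It is trivial on $V_{(3)}$ and is a scalar on $\bigwedge^3V$. The scalar is $1$, because $\chi(a,\Omega^1_X)=-24$ in both cases. It follows that
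\[ \chi(a,\Omega_X^2)=78+2\tr(a|P),\qquad e(X^a)=330+10\tr(a|P)+\tr(a|N). \]
So $(\tr(a|P),\tr(a|N))$ is $(-9,16)$ in Step 2 and $(7,-16)$ in Step 3.

Let $s$ be the number of involutions as in Step 3. Averaging the traces gives
\[ \dim P^A=(s-135)/16,\qquad\dim N^A=(135-s)/8. \]
Thus $s=135$. The trace of each $a\ne1$ on $P\oplus P\oplus N$ is $-2$, and this space has dimension $510$. So it contains each nontrivial character exactly twice, which proves the proposition and Theorem~\ref{thm:A}.
\end{proof}

\begin{corollary}\label{cor:div}
Let $B\subset A$ be a subgroup of order at least $4$, and let $Y\subset X$ be a closed $B$-invariant submanifold. Then $|B|/4$ divides $e(Y)$.
\end{corollary}

\begin{proof}
The stabilizer in $A$ of a point acts faithfully on the tangent space, by signs on three symplectic planes. No element has a fixed component of dimension four, so the stabilizer has order at most $4$. Now count the cells of an equivariant triangulation of $Y$.
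\end{proof}

\subsection{The action of the monodromy group}\label{sub:mon}
On a connected component of the moduli space of marked manifolds, the groups $\Aut_0$ form a trivial local system \cite[Theorem 1.1]{Mar21}. Changing the marking therefore defines a homomorphism
\[ \rho\colon\Gamma\to\GL(A). \]
In any family, the monodromy on $A$ is the image under $\rho$ of the monodromy on $H^2$. An automorphism that acts as $\gamma$ on $H^2(X)$ conjugates $A$ by $\rho(\gamma)$.

\begin{lemma}\label{lem:transport}
The set $\cQ$ is $\Gamma$-invariant. If $(X,h)$ is as in Lemma~\ref{lem:cases} and $\gamma\in\Gamma$ fixes $h$, there is a diffeomorphism of $X$ that normalizes $G$ and $A$, acts as $\gamma$ on $H^2(X)$, and acts as $\rho(\gamma)$ on $A$.
\end{lemma}

\begin{proof}
Parallel transport preserves the cup product, hence the isotypic components of \eqref{eq:llv}. This gives the first claim. In a component of the marked moduli space, the locus where $h$ is ample is path-connected \cite[\S7]{Mar11}. Choose a path in it between two markings of $X$ that differ by $\gamma$. Cover the path by universal deformations with their $G$-actions, and apply the equivariant form of Ehresmann's theorem.
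\end{proof}

By parallel transport we identify $H^2(X,\Z)$ with \eqref{eq:H2}. Write $H^2(J,\Z)=\bigwedge^2\Z^4$ and $\theta=u+v$, where $u=x_1\wedge x_2$ and $v=x_3\wedge x_4$ for a symplectic basis $x_1,\dots,x_4$. We get homomorphisms $\Sp_4(\Z)\subset\SL_4(\Z)\to\Gamma$. The group $\Sp_4(\Z)$ fixes the two vectors
\[ \theta\qquad\text{and}\qquad\theta'=2\theta+s_1+s_2, \]
which represent the two orbits of Lemma~\ref{lem:cases}. Let $M=\F_2^4$ be the standard module.

\begin{proposition}\label{prop:rho}
\begin{enumerate}
\item As an $\Sp_4(\Z)$-module, $A\cong M\oplus M$.
\item The kernel and the image of $1+\rho(r_\theta)$ are the same submodule $W\cong M$. All fifteen nontrivial characters of $A/W$ lie in $\cQ$.
\item $\rho(r_{\theta'})=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Carry out the construction of \S\ref{sub:model} over a Zariski open set of genus two curves. The monodromy on $H^1(J,\Z)$ is $\Sp_4(\Z)$. It fixes $s_1$ and $s_2$, and it acts in the natural way on $H^2(J,\Z)$ and on $J[2]\times\hat J[2]$.

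(2) By (1), the kernel of $\SL_4(\Z)\to\GL(A)$ contains the square of an elementary transvection. The normal closure of this element is the congruence subgroup of level two \cite{Men}. So $A$ is a module for $\SL_4(\F_2)$. The simple modules of this group in characteristic two have dimensions $1,4,4,6,14,20,20,64$. By (1), each composition factor of $A$ is therefore $M$ or its dual $M^*$.

The isometry $r_\theta$ normalizes the image of $\SL_4(\Z)$, and acts on it as the inverse transpose with respect to $\theta$. This exchanges $M$ and $M^*$. Hence $\rho(r_\theta)$ sends a simple submodule of $A$ to one of the dual type. So $A=M\oplus M^*$, and $\rho(r_\theta)$ exchanges the two summands. It commutes with $\Sp_4(\Z)$, so its fixed subspace $W$ is the diagonal for the identification $M^*\cong M$ given by $\theta$. This subspace is also the image of $1+\rho(r_\theta)$.

The nontrivial characters of $A$ are pairs $(x,y)\in M^*\oplus M$. Under $\SL_4(\F_2)$ and $\rho(r_\theta)$ they form three orbits. There are $30$ with $x=0$ or $y=0$, another $105$ with $\langle x,y\rangle=0$, and $120$ with $\langle x,y\rangle=1$. By Lemma~\ref{lem:transport}, $\cQ$ is the union of the first two. The characters of $A/W$ are the diagonal pairs, and they satisfy $\langle x,y\rangle=0$ because $\theta$ is alternating.

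(3) The reflection in $s_1-s_2$ commutes with $\SL_4(\Z)$. The module $M\oplus M^*$ has no nontrivial automorphism, so this reflection lies in $\ker\rho$. By Eichler's criterion, so does the reflection in any vector of square $-4$ and divisibility $2$. The vectors
\[ s_1-s_2,\qquad 2u+s_1+s_2,\qquad 2v+s_1+s_2 \]
are of this kind. They are orthogonal to each other and to $\theta'$. Thus $r_{\theta'}$ is the product of the three reflections and of $\bigwedge^2\mathrm{diag}(1,1,-1,-1)$, which also lies in $\ker\rho$.
\end{proof}

\section{Classes of Lagrangian subvarieties}\label{sec:lag}

From now on $X$ is projective of Picard number one, $h$ is ample, and $T=h^\perp\subset H^2(X)$. We first locate the classes of Lagrangian subvarieties in \eqref{eq:llv}, and then compute their intersection numbers.

\subsection{The space of Lagrangian classes}
Let $\fg_h\subset\so(V)$ be the annihilator of the vector $h\in V$. Let $\cL\subset H^{2n}(X)$ be the space of all classes killed by $\fg_h$. The $\mathfrak{sl}_2$ argument in the next lemma comes from the study of atomic Lagrangians; see Beckmann \cite[\S7]{Bec} and Markman \cite{Mar24}.

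\begin{lemma}\label{lem:L}
The class of every Lagrangian subvariety lies in $\cL$. The intersection $\cL\cap V_{(n)}$ is a line $\R z$, and
\[ \cL=\R z\quad(\ten),\qquad\cL=\R z\oplus hP\oplus N\quad(\six). \]
The intersection form is positive definite on $hP$.
\end{lemma}

\begin{proof}
Let $\tilde Z$ be a resolution of a Lagrangian subvariety $Z$. The kernel of $H^2(X,\Q)\to H^2(\tilde Z,\Q)$ is a Hodge substructure whose complexification contains $\sigma_X$. So $T$ restricts to zero on $\tilde Z$, and $L_t[Z]=0$ for $t\in T$. If $q(t)\ne0$, then $[Z]$ is a highest weight vector of weight zero for the $\mathfrak{sl}_2$ generated by $L_t$ and $\Lambda_t$. Hence $\Lambda_t[Z]=0$. These operators generate $\fg_h$, so $[Z]\in\cL$.

By the branching rule for orthogonal Lie algebras, $V_\mu$ has nonzero $\fg_h$-invariants only for $\mu=(k)$ with $k\ge0$, and then they form a line. In $V$ this line is spanned by $h=L_h\alpha$. The description of $\cL$ now follows from \eqref{eq:llv}. The classes in $P$ have type $(2,2)$ and are killed by $h^3$, so they are primitive. The last claim is the Hodge--Riemann relation.
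\end{proof}

\subsection{Proof of Theorem~\ref{thm:bezout}}
It remains to compute $z^2$. Formulas for the component in $V_{(n)}$ of a Lagrangian class, due to Song and Rizzo, appear in \cite[\S2]{Riz}; see also \cite{Obe}. We derive the two cases that we need.

\begin{lemma}\label{lem:z}
We can normalize $z$ by $\int_Xzh^n=1$, and then
\[ z^2=\frac1{32\,q(h)^3}\quad(\six),\qquad z^2=\frac3{512\,q(h)^5}\quad(\ten). \]
\end{lemma}

\begin{proof}
Put $w=h/\sqrt{q(h)}$, $\tau=q^\vee-w^2$ and $m=\dim T$. The polarized Fujiki relation gives
\[ \int_Xw^{2n-2j}\tau^j=c\,(2n-2j-1)!!\;m(m+2)\cdots(m+2j-2), \]
where $(n,c,m)$ is $(3,4,7)$ or $(5,1,23)$. The class $z$ is $\so(T)$-invariant, so it is a polynomial in $w$ and $\tau$. It is killed by $T$, so it is orthogonal to all multiples of $\tau$. These linear conditions show that $z$ is proportional to
\[ z_0=w^3-\tfrac13w\tau,\qquad\text{respectively}\qquad z_0=w^5-\tfrac25w^3\tau+\tfrac1{45}w\tau^2. \]
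Then $z_0^2=\int_Xz_0w^n$ equals $32$, respectively $512/3$. Rescaling gives the claim.
\end{proof}

The $z$-coordinate of a Lagrangian class $[Z]$ is $\deg Z$. For $\ten$ type this means that $[Z]=(\deg Z)\,z$. For $\six$ type, Proposition~\ref{prop:A} gives $\cL^A=\R z$, and hence
\begin{equation}\label{eq:average}
\sum_{a\in A}[a(Z)]=256\,(\deg Z)\,z.
\end{equation}
Theorem~\ref{thm:bezout} follows from Lemma~\ref{lem:z}.\qed

\section{Fixed loci}\label{sec:fix}

We treat the three cases of Lemma~\ref{lem:cases} in turn. For sixfolds, Theorem~\ref{thm:bezout} controls only $A$-invariant cycles, so we also need the results of Section~\ref{sec:A}.

\subsection{Tenfolds, square 2}
Here $G$ has order two. Let $F$ be the fixed locus of its generator.

\begin{proposition}\label{prop:10}
The fixed locus $F$ is nonempty and connected, with $\deg F=17920$ and $e(F)=-58800$.
\end{proposition}

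\begin{proof}
By \eqref{eq:tr10}, $e(F)$ is $-32488$ or $-58800$, so $F\neq\emptyset$. Two components of $F$ would be disjoint Lagrangian subvarieties, which Theorem~\ref{thm:bezout} forbids. By the same theorem and \eqref{eq:self},
\[ -2^{14}e(F)=3(\deg F)^2. \]
As $3\nmid32488$, we get $e(F)=-58800$ and $\deg F=140\cdot2^7$.
\end{proof}

\subsection{Sixfolds, square 4}
We may assume that $h=\theta'$.

\begin{proposition}\label{prop:4}
All $256$ elements of $G\setminus A$ are involutions, and $216$ of them act freely. Each of the other $40$ has a nonempty connected fixed locus $F$, with $\deg F=512$ and $e(F)=-128$. Moreover $\eta=1$.
\end{proposition}

\begin{proof}
Let $f\in G\setminus A$. By Proposition~\ref{prop:rho}(3), $f$ commutes with $A$. So $f^2\in A$ does not depend on $f$, and by Lemma~\ref{lem:transport} it is fixed by $\Sp_4(\Z)$. Proposition~\ref{prop:rho}(1) gives $f^2=1$.

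For $a\in A$ put $F_a=X^{fa}$. This is $A$-invariant, so $[F_a]=(\deg F_a)\,z$ and $e(F_a)=-(\deg F_a)^2/2^{11}$. By Corollary~\ref{cor:div}, $2^6$ divides $e(F_a)$. Hence $2^{17}$ divides $(\deg F_a)^2$, and there are integers $k_a\ge0$ with
\[ \deg F_a=512\,k_a,\qquad e(F_a)=-128\,k_a^2. \]
By Proposition~\ref{prop:A}, the sign $\eta$ does not depend on $a$, and \eqref{eq:tr6} becomes
\begin{equation}\label{eq:fourier}
-128\,k_a^2=-28+8\eta+\sum_{\chi\ne1}c_\chi\,\chi(a).
\end{equation}
Here $|c_\chi|=4$ for $\chi\in\cQ$, and $|c_\chi|\le2$ for the other $120$ characters. Summing over $a$ and applying Parseval's identity, we obtain
\[ \sum_ak_a^2=56-16\eta,\qquad 64\sum_ak_a^4\le(28-8\eta)^2+135\cdot16+120\cdot4. \]
If $\eta=-1$, then $\sum k_a^2=72$ and $\sum k_a^4\le61$, which is absurd. So $\eta=1$, $\sum k_a^2=40$ and $\sum k_a^4\le47$. Since $k^4-k^2\ge12$ for $k\ge2$, every $k_a$ is $0$ or $1$. Thus $\Xi=\{a: k_a=1\}$ has $40$ elements, and $F_a=\emptyset$ for $a\notin\Xi$.

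Now let $f$ be any of the $40$ involutions with fixed points, and put $F=X^f$. The set $\Xi$ generates $A$. Indeed, a character $\chi\neq1$ that is trivial on $\Xi$ would have $c_\chi=-128\cdot40/256=-20$ by \eqref{eq:fourier}.

By Theorem~\ref{thm:bezout}, any two nonempty $A$-invariant Lagrangian submanifolds meet. So $A$ permutes the components of $F$ transitively. As $A$ is abelian, they all have the same stabilizer. For $a\in\Xi$, the loci $F$ and $F_a$ meet, and a common point is fixed by $a$. So the stabilizer contains $\Xi$ and equals $A$. Hence $F$ is connected.
\end{proof}

\subsection{Sixfolds, square 2}
We may assume that $h=\theta$. Let $\delta=1+\rho(r_\theta)\colon A\to A$. By Proposition~\ref{prop:rho}(2), its kernel and its image both equal $W$, which has order $16$. For $f\in G\setminus A$ and $a\in A$ we have
\[ f^2\in W,\qquad(fa)^2=f^2\delta(a),\qquad afa^{-1}=f\delta(a). \]
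So each element of $W$ is the square of exactly $16$ elements of $G\setminus A$, and these are conjugate under $A$. In particular there are $16$ involutions. Fix one of them, $\iota$, and put $F=X^\iota$.

For each $\gamma\in\Sp_4(\Z)$ take a diffeomorphism as in Lemma~\ref{lem:transport}. After composing it with an element of $A$, we may assume that it commutes with $\iota$. Let $\Pi$ be the group generated by these diffeomorphisms and by $W$. It acts on both $W$ and $A/W$ as $\Sp_4(\F_2)\cong\mathfrak S_6$. It fixes $h$ and permutes the components of $F$. It respects their orientations, since their degrees are positive.

Let $\cQ_0\subset\cQ$ be the set of the fifteen nontrivial characters of $A/W$. The group $\Pi$ permutes them transitively. By Proposition~\ref{prop:A} and Lemma~\ref{lem:L},
\begin{equation}\label{eq:LW}
\cL^W=\R z\oplus\bigoplus_{\chi\in\cQ_0}hP_\chi.
\end{equation}
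This is an orthogonal sum of sixteen positive lines, and $z^2=1/256$.

\begin{lemma}\label{lem:num}
We have $\eta=-1$, $\deg F=96$ and $e(F)=-96$. For $1\ne b\in W$ we have $e(F\cap X^b)=-32$.
\end{lemma}

\begin{proof}
\emph{Step 1: traces on $X$.} The nontrivial characters of $A$ fixed by $\iota$ are those in $\cQ_0$. So every element of $\iota A$ has trace zero on $N$. By the transitivity of $\Pi$, the involution $\iota$ acts by the same sign $\epsilon$ on all the lines $P_\chi$ with $\chi\in\cQ_0$. Then \eqref{eq:tr6} gives
\[ e(F)=-28+8\eta-60\epsilon,\qquad e(X^{\iota a})=-28+8\eta+4\epsilon\quad(a\notin W). \]
Since $[F]\in\cL^W$, we have $e(F)=-[F]^2\le0$, which forces $\epsilon=1$. So $e(F)=-88+8\eta$. Every element of order four in $\iota A$ has a fixed locus of Euler characteristic
\[ e_1=-24+8\eta\ne0. \]

\emph{Step 2: the elements with a fixed point on $X^b$.} Fix $1\ne b\in W$. We claim that $X^b$ consists of sixteen K3 surfaces. Indeed, $b$ is a diagonal pair in $M\oplus M^*$, and $\cQ$ was described in the proof of Proposition~\ref{prop:rho}. Summing over the quadric $\langle x,y\rangle=0$ gives $\sum_{\chi\in\cQ}\chi(b)=7$. So $b$ falls under Step 3 of the proof of Proposition~\ref{prop:A}.

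The sixteen surfaces have a common stabilizer $A_b\subset A$ of order $16$. It is preserved by $\iota$ and by the stabilizer of $b$ in $\Pi$. As $\delta^2=0$, the subspace $\delta(A_b)\subset W$ has dimension at most two. The subspaces of $W$ invariant under the stabilizer of $b$ in $\Sp_4(\F_2)$ are $0$, $\langle b\rangle$, $b^\perp$ and $W$. Hence $\delta(A_b)\subset\langle b\rangle$.

Take $f\in\iota A$ with $f^2=b$. Since $e_1\ne0$, it has a fixed point, so it preserves one of the surfaces $S$. The elements of $\iota A$ that preserve $S$ form the coset $fA_b$, and their squares lie in $\langle b\rangle$. Conjugating by $A$ gives the same for all sixteen surfaces. Therefore an element of $\iota A$ whose square is not in $\langle b\rangle$ has no fixed point on $X^b$.

\emph{Step 3: traces on $X^b$.} Put $e_0=e(F\cap X^b)$. Sum the Lefschetz numbers on $X^b$ of all the elements of $\iota A$. By Step 2,
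\[ 16e_0+16e_1=256\,\tr\bigl(\iota\mid H^*(X^b)^A\bigr). \]
The group $A_b/\langle b\rangle$ acts symplectically on $S$. The action is faithful, for otherwise some element of $A$ would fix a fourfold. A symplectic involution of a K3 surface has eight fixed points. So $H^*(X^b)^A\cong H^*(S)^{A_b}$ has dimension $(24+7\cdot8)/8=10$.

The restriction $H^2(X)\to H^2(S)$ is injective, as $\lambda_S>0$. So $H^*(X^b)^A$ consists of $H^2(X)$ and one line in each of the degrees $0$ and $4$. The trace of $\iota$ on it is $-4$. Thus $e_0+e_1=-64$, and $e_0=-40-8\eta$.

\emph{Step 4: the degree.} Let $a\notin W$ and $b=\delta(a)$. Then $a(F)=X^{\iota b}$. It meets $F$ cleanly along $C=F\cap X^b$. This is a union of smooth curves, because $\iota$ is antisymplectic on $X^b$. The symplectic form identifies the excess bundle with $\Omega_C$, so $F\cdot a(F)=-e_0$.

By \eqref{eq:average}, $\sum_{a\in A/W}[a(F)]=16(\deg F)\,z$. Intersecting with $F$ gives
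\[ \frac{(\deg F)^2}{16}=-e(F)-15e_0=688+112\eta. \]
As $800$ is not a square, $\eta=-1$ and $\deg F=96$.
\end{proof}

\begin{lemma}\label{lem:three}
The degree of every component $Y$ of $F$ is divisible by $3$.
\end{lemma}

\begin{proof}
Write $c_i=c_i(Y)$. Since $T$ restricts to zero on $Y$, we have $q^\vee|_Y=h^2/2$. By \eqref{eq:c2}, $2c_2-c_1^2=c_2(X)|_Y=h^2$. If $H$ is the line bundle with class $h$, Riemann--Roch gives
\[ 6\chi(Y,H)-6\chi(Y,H^{-1})=2h^3+(c_1^2+c_2)h=h^3+3c_2h.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:2}
The fixed locus $F$ is connected.
\end{proposition}

\begin{proof}
Write $[F]=96z+\sum_{\chi\in\cQ_0}p_\chi$ according to \eqref{eq:LW}. The group $\Pi$ fixes $[F]$ and $z$, so it permutes the classes $p_\chi$ as it permutes $\cQ_0$. From $[F]^2=96$ we get $p_\chi^2=4$. In particular $z$ and the $p_\chi$ form a basis of $\cL^W$, and $\Pi$ acts on $\cL^W$ through $\mathfrak S_6$.

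We first show that $\Pi$ is transitive on the components of $F$. Let $Y$ be a $\Pi$-invariant union of components. There are real numbers $x,y$ with
\[ [Y]=4x\,z+\frac y8\sum_\chi p_\chi,\qquad x=\frac{\deg Y}4\in[0,24]. \]
For $a\notin W$ we have the integers
\[ Y\cdot Y=\frac{x^2+15y^2}{16},\qquad Y\cdot a(Y)=\frac{x^2-y^2}{16},\qquad Y\cdot F=\frac{3(x+5y)}2. \]
The first two show that $x^2$ and $y^2$ are integers. Since $x$ is rational, the third shows that $y$ is rational. So $x,y\in\Z$.

As $Y$ is disjoint from the rest of $F$, we have $Y\cdot Y=Y\cdot F$. This number is divisible by $4$, by \eqref{eq:self} and Corollary~\ref{cor:div} applied to $W$. Thus
\[ (x-12)^2+15(y-4)^2=384,\qquad x+5y\equiv0\pmod8. \]
The integer solutions of the equation with $0<x<24$ have $x\in\{9,15\}$ and $y\in\{-1,9\}$. None of them satisfies the congruence. So $Y=\emptyset$ or $Y=F$.

Next, group the components of $F$ into $W$-orbits, with unions $Y_1,\dots,Y_k$. Their classes lie in $\cL^W$, and they are nonzero and pairwise orthogonal. So they are linearly independent, $k\le16$, and $\mathfrak S_6$ permutes them transitively. Each has degree $96/k$, so $k$ is a power of two by Lemma~\ref{lem:three}. The group $\mathfrak S_6$ has no subgroup of index $4$, $8$ or $16$. If $k=2$, then $\cL^W$ contains the sign character. This is impossible, because the alternating group is transitive on $\cQ_0$. Hence $k=1$.

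So the abelian group $W$ permutes the components of $F$ transitively. By Lemma~\ref{lem:num}, every element of $W$ has a fixed point on $F$. It therefore stabilizes one component, and hence all of them. So there is only one component.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
An involution with invariant lattice $\Z h$ acts on $H^2(X)$ as $r_h$. By Lemma~\ref{lem:cases}, the pair $(X,h)$ is then one of those in Table~\ref{tab}. Conversely, for such a pair we may assume by \S\ref{sub:lat} that $X$ has Picard number one. The first row of the table is Proposition~\ref{prop:10}. The second follows from the count of involutions in the previous subsection, Lemma~\ref{lem:num} and Proposition~\ref{prop:2}. The last two rows are Proposition~\ref{prop:4}.\qed

\medskip
Connectedness also allows us to compute the action on sections.

\begin{corollary}
Let $\iota$ be an involution as in Theorem~\ref{thm:main} with $F\ne\emptyset$. Lift it to an involution of the line bundle $H$ with class $h$.
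\begin{enumerate}
\item For $\ten$ type, $\iota$ acts as a scalar on $H^0(X,H)$. So the rational map $X\dashrightarrow\mathbb P^{20}$ given by $H$ factors through $X/\iota$.
\item For $\six$ type and $q(h)=2$, the eigenspaces of $\iota$ on $H^0(X,H)$ have dimensions $10$ and $6$, and $\chi(\cO_F)=-4$.
\item For $\six$ type and $q(h)=4$, they have dimensions $28$ and $12$, and $\chi(\cO_F)=-16$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Kodaira vanishing and Riemann--Roch \cite{Rio}, $h^0(X,H)$ is $21$, $16$ and $40$ in the three cases. Let $\xi_i$ be the Chern roots of $F$. Since $F$ is connected, $\iota$ acts on $H|_F$ by a single sign. The holomorphic Lefschetz formula gives
\[ \tr\bigl(\iota\mid H^0(X,H)\bigr)=\pm\frac1{2^n}\int_F\exp(h)\prod_i\frac{\xi_i}{\sinh \xi_i}. \]
We have $\prod(1-\xi_i^2)=c(X)|_F$ and $q^\vee|_F=h^2/q(h)$. By \eqref{eq:c2}, the product in the integral is $1+h^2/8+h^4/120$ for $\ten$ type, and $1+h^2/(3q(h))$ for $\six$ type. With the degrees in Table~\ref{tab}, the traces are $\pm21$, $\pm4$ and $\pm16$.

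For sixfolds, the same formula applied to $\Omega_X^1$ reads
\[ \chi(\iota,\Omega^1_X)=-\frac14\int_F\Bigl(\sum_i\sinh \xi_i\Bigr)\prod_i\frac{\xi_i}{\sinh \xi_i}=\chi(\cO_F)-\frac{e(F)}8. \]
By Lemma~\ref{lem:trace} the left side is $4-4\eta$. This is $8$ for $q(h)=2$ and $0$ for $q(h)=4$.
\end{proof}

\end{document}
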